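# Quantum Weakest Pre-expectations from Countable Additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehnen, Unruh and Katoen showed that quantum programs with rewards have weakest pre-expectations, even when the state space is infinite-dimensional and the post-expectation is unbounded or infinite-valued. We give a short proof. It rests on one fact: a map from states to $[0,\infty]$ is an expectation value exactly when it respects countable mixtures. This follows from the Cauchy–Schwarz inequality and the polar decomposition of one bounded operator. The proof needs no Kraus operators, no semicontinuity, and no theorems on sums or limits of closed forms. It also yields the syntactic calculus and the agreement of the expected runtime transformers.

## 1 Introduction

A weakest precondition describes a quantum program on all inputs by a single observable. Bounded observables suffice for probabilities, but not for costs. Consider the following loop on a quantum integer:

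$$\mathbf{while}\ q\neq 0\ \mathbf{do}\ q:=q-1 .$$

It takes $2n+1$ steps on $|n\rangle$ if $n\ge0$, and it runs forever if $n<0$. Its runtime observable is therefore neither bounded nor densely defined.

Gehnen, Unruh and Katoen [3] admit such observables and call them *expectations*. A program $S$ has an output state $D_S(\rho)$ and an expected reward $R_S(\rho)\in[0,\infty]$. Their main theorem [3, Thms. 5.6 and 5.7] states that every expectation $B$ has a weakest pre-expectation $wp[S](B)$, and that

$$\mathbb E_{wp[S](B)}(\rho)=\mathbb E_B(D_S(\rho))+R_S(\rho)\qquad\text{for all states }\rho. \tag{1}$$

Neither termination nor finiteness of the reward is assumed. This paper offers the following:

- We show that the maps $\mathbb E_A$ are exactly the maps that respect countable mixtures (Theorem 3.4).
- We deduce the main theorem by observing that the right-hand side of (1) is such a map (Theorem 5.2). Two hypotheses of [3] are not needed: complete positivity of $D_S$ and closedness of the reward form.
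- We obtain the $\omega$-completeness of expectations, the wp rules for the language qrWhile, and the runtime theorems by manipulating non-negative series.

### Challenges

The difficulty is to show that the right-hand side of (1) comes from a self-adjoint operator. The proof in [3] assembles this operator from pieces. It expands $D_S$ into Kraus operators, pulls the form of $B$ back along each one, adds the results, and passes to the limit. Closedness must survive every step, and the last step uses the monotone convergence theorem for forms [10, 13]. Kato's representation theorems then produce an operator, which is shown not to depend on the Kraus operators chosen.

We avoid this construction by using mixed states. A superposition of countably many vectors is dominated by a multiple of a mixture of the same vectors. For this reason, a cost that respects mixtures always has a closed form, and closedness never has to be tracked through a program.

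### Related Work

Bounded quantum weakest preconditions are due to D'Hondt and Panangaden [2], and the calculus for while programs to Ying [14]. Runtime transformers were developed for probabilistic programs in [9] and for finite-dimensional quantum programs in [11]. Barthe et al. [1] model unbounded assertions by linear relations. Yu et al. [15] prove a duality like (1) for a language with continuous measurements, which we do not treat. They too use Kraus sums of closed forms and prove closure under each program construct. Yu, Gao and Zhou [16] study a different transformer, which acts on families of bounded predicates.

The closest mathematical result is Haagerup's description of the extended positive part of a von Neumann algebra [5, Thm. 1.5]; see also [7, Sec. 2]. In our terms, it identifies expectations with the *lower semicontinuous* linear maps from positive trace class operators to $[0,\infty]$. The idea of treating unbounded observables as maps on states is his. Such maps are pulled back along $\rho\mapsto M\rho M^\dagger$ in [7, Lem. 2.4].

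One could derive (1) from Haagerup's theorem, which itself rests on the representation of semicontinuous forms. One would first have to prove both summands semicontinuous on mixed states, and for the reward this is not among the hypotheses. Theorem 3.4 dispenses with semicontinuity, and we prove it in full. We know no reference for this variant, although it may be familiar to operator algebraists. For weights on the algebra itself, complete additivity is known to imply semicontinuity [4].

Two further ingredients are classical. Lemma 3.2 follows the pattern of the Riesz–Fischer completeness proof. Lemma 3.3 is the representation theorem for closed forms, which we prove by the standard device of inverting a bounded operator; compare [10, Ch. VI] and [6, Thm. A.10]. The language, the transformers and the statements about them come from [3].

### Outline

Section 2 fixes notation, and Section 3 contains all of the analysis. Section 4 introduces programs. Section 5 proves the main theorem and the wp rules, and Section 6 treats runtimes. Section 7 gives two examples, and Section 8 concludes.

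## 2 Preliminaries

### 2.1 States and Countable Sums

Let $\mathcal H$ be a separable complex Hilbert space. Let $\mathcal T_+$ be its cone of positive trace class operators, with the Loewner order $\sqsubseteq$. States are the elements of trace at most $1$. Linear maps on states extend to $\mathcal T_+$ by scaling, so we work on $\mathcal T_+$ throughout. We write $[\psi]=|\psi\rangle\langle\psi|$ for any $\psi\in\mathcal H$, and we set $0\cdot\infty=0$.

A series in $\mathcal T_+$ with summable traces converges in trace norm. By diagonalization, every $\rho\in\mathcal T_+$ is a countable sum $\sum_n[\psi_n]$.

**Definition 2.1.** A map $f$ from $\mathcal T_+$ to $[0,\infty]$ or to $\mathcal T_+$ is *$\sigma$-linear* if

$$f\Big(\sum_n c_n\rho_n\Big)=\sum_n c_nf(\rho_n)$$

for all countable families $c_n\in[0,\infty)$ and $\rho_n\in\mathcal T_+$ with $\sum_nc_n\operatorname{tr}\rho_n<\infty$. It is *linear* if this holds for finite families.

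Linear maps are monotone, because $\rho\sqsubseteq\tau$ gives $f(\tau)=f(\rho)+f(\tau-\rho)$.

**Lemma 2.2.**

1. Every linear, trace non-increasing $D:\mathcal T_+\to\mathcal T_+$ is $\sigma$-linear.
2. The $\sigma$-linear maps $\mathcal T_+\to[0,\infty]$ include $c\cdot\operatorname{tr}$ for $c\in[0,\infty]$. They are closed under countable sums, suprema of increasing sequences, and $f\mapsto f\circ D$ for $D$ as in item 1.
3. Let $f,g:\mathcal T_+\to[0,\infty]$, with $f$ $\sigma$-linear and $g$ linear. If $f([\psi])\le g([\psi])$ for all $\psi$, then $f\le g$.

*Proof.* For item 1, the difference $D(\sum_nc_n\rho_n)-\sum_{n\le m}c_nD(\rho_n)$ equals $D(\sum_{n>m}c_n\rho_n)$. It is positive and its trace tends to $0$. Item 2 follows from item 1, since non-negative series commute with each other and with increasing suprema. For item 3, write $\rho=\sum_n[\psi_n]$. Then

$$f(\rho)=\sup_m\sum_{n\le m}f([\psi_n])\le\sup_m g\Big(\sum_{n\le m}[\psi_n]\Big)\le g(\rho).\qquad\square$$

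### 2.2 Hilbert Spaces and Operators

We use three textbook facts.

- **Jordan–von Neumann theorem** [8]. A norm that satisfies the parallelogram law comes from an inner product.
- **Polar decomposition** [12, Sec. 7.1]. Let $J:V\to K$ be a bounded, injective operator between Hilbert spaces, with dense range. Then $J=PW$, where $P=(JJ^\dagger)^{1/2}$ and $W:V\to K$ is unitary.
- **Spectral calculus** [12, Chs. 4 and 5]. A self-adjoint operator $X$ has a unique spectral measure $F$. For a real Borel function $h$, defined $F$-almost everywhere, $h(X)=\int h\,dF$ is self-adjoint. The integral $\int h^2\,d\langle\psi|F|\psi\rangle$ equals $\|h(X)\psi\|^2$ if $\psi$ lies in the domain $\mathfrak D(h(X))$, and is infinite otherwise.

## 3 Expectations

### 3.1 Definitions

**Definition 3.1** ([3, Sec. 3]). An *expectation* is a positive self-adjoint operator $A$ on a closed subspace $K\subseteq\mathcal H$, possibly $K=\{0\}$. Its *form* is

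$$q_A(\psi)=\begin{cases}\|A^{1/2}\psi\|^2&\text{if }\psi\in\mathfrak D(A^{1/2}),\\ \infty&\text{for all other }\psi\in\mathcal H.\end{cases}$$

We write $A\sqsubseteq B$ if $q_A\le q_B$. Extend the spectral measure $E$ of $A$ to $[0,\infty]$ by letting $E(\{\infty\})$ be the projection onto $K^\perp$. The *expectation value* is

$$\mathbb E_A(\rho)=\int_{[0,\infty]}\lambda\,d\mu_\rho(\lambda),\qquad\text{where }\mu_\rho(\Delta)=\operatorname{tr}(E(\Delta)\rho).$$

The spectral calculus gives $\mathbb E_A([\psi])=q_A(\psi)$. The map $\mathbb E_A$ is $\sigma$-linear, because $\rho=\sum_nc_n\rho_n$ implies $\mu_\rho=\sum_nc_n\mu_{\rho_n}$. Thus $\mathbb E_A$ is the expectation value described in [3, Lem. 3.16]. By Lemma 2.2(3),

$$A\sqsubseteq B\iff\mathbb E_A\le\mathbb E_B. \tag{2}$$

For any function $q:\mathcal H\to[0,\infty]$, put

$$\|\psi\|_q=\big(\|\psi\|^2+q(\psi)\big)^{1/2},\qquad V_q=\{\psi: q(\psi)<\infty\}.$$

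We call $q$ *closed* if $V_q$ is a linear subspace and is a Hilbert space with norm $\|\cdot\|_q$. These are the usual closed positive symmetric forms, extended by $\infty$ outside their domains.

### 3.2 Expectations as σ-Linear Maps

The first lemma is the key step.

**Lemma 3.2.** If $f:\mathcal T_+\to[0,\infty]$ is $\sigma$-linear, then $q(\psi)=f([\psi])$ is closed.

*Proof.* The map $g=\operatorname{tr}+f$ is $\sigma$-linear, and $\|\psi\|_q^2=g([\psi])$. We claim that

$$\Big\|\sum_n\psi_n\Big\|_q\le\sum_n\|\psi_n\|_q \tag{3}$$

for every countable family for which the right-hand side is finite.

Discard zero vectors, and put $c_n=\|\psi_n\|_q>0$ and $c=\sum_nc_n$. Since $\|\psi_n\|\le c_n$, the series $\psi=\sum_n\psi_n$ converges in $\mathcal H$, and $\tau=\sum_nc_n^{-1}[\psi_n]$ converges in $\mathcal T_+$. For every $\varphi\in\mathcal H$, Cauchy–Schwarz gives

$$|\langle\varphi|\psi\rangle|^2\le\Big(\sum_nc_n\Big)\Big(\sum_nc_n^{-1}|\langle\varphi|\psi_n\rangle|^2\Big)=c\,\langle\varphi|\tau|\varphi\rangle .$$

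Hence $[\psi]\sqsubseteq c\tau$. By monotonicity and $\sigma$-linearity,

$$g([\psi])\le c\,g(\tau)=c\sum_nc_n^{-1}c_n^2=c^2,$$

which proves (3).

Together with $[\alpha\psi]=|\alpha|^2[\psi]$, inequality (3) shows that $V_q$ is a subspace and that $\|\cdot\|_q$ is a norm on it. Applied to the tails of a series, (3) shows that every absolutely convergent series in $V_q$ converges in $V_q$. So $V_q$ is complete. Finally, applying $g$ to the identity

$$[\psi+\varphi]+[\psi-\varphi]=2[\psi]+2[\varphi]$$

gives the parallelogram law. $\square$

**Lemma 3.3.** If $q$ is closed, then $q=q_A$ for exactly one expectation $A$.

*Proof.* Let $K$ be the closure of $V_q$ in $\mathcal H$. The inclusion $J:V_q\to K$ is an injective contraction with dense range. Take its polar decomposition $J=PW$. Then $P=JW^{-1}$ is an injective positive contraction on $K$ with range $V_q$, and

$$\|P^{-1}\psi\|=\|W\psi\|=\|\psi\|_q\qquad(\psi\in V_q).$$

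The spectral measure $F$ of $P$ is concentrated on $(0,1]$. So $A=P^{-2}-I$ is positive and self-adjoint on $K$. For $\psi\in K$,

$$\|\psi\|^2+q_A(\psi)=\int t^{-2}\,d\langle\psi|F(t)|\psi\rangle .$$

The integral equals $\|P^{-1}\psi\|^2=\|\psi\|_q^2$ on $\mathfrak D(P^{-1})=V_q$, and is infinite elsewhere. Thus $q_A=q$ on $K$. Outside $K$, both are infinite.

For uniqueness, suppose $q_{A'}=q$. Then $\mathfrak D(A'^{1/2})=V_q$, so $A'$ also acts on $K$. By the spectral calculus, $\varphi\mapsto(I+A')^{-1/2}\varphi$ is a unitary $U:K\to V_q$. Therefore $(I+A')^{-1}=(JU)(JU)^\dagger=JJ^\dagger=P^2$, and $A'=A$. $\square$

**Theorem 3.4.** The map $A\mapsto\mathbb E_A$ is an order isomorphism from the expectations onto the $\sigma$-linear maps $\mathcal T_+\to[0,\infty]$.

*Proof.* Let $f$ be $\sigma$-linear. By Lemmas 3.2 and 3.3, exactly one $A$ satisfies $\mathbb E_A([\psi])=f([\psi])$ for all $\psi$. Lemma 2.2(3), applied in both directions, gives $\mathbb E_A=f$. The orders agree by (2). $\square$

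### 3.3 Operations and Convergence

By Theorem 3.4 and Lemma 2.2(2), each equation below defines a unique expectation. Here $c\in[0,\infty]$, and $M$ is a contraction on $\mathcal H$, as all operators in programs are.

$$\mathbb E_{A\oplus B}=\mathbb E_A+\mathbb E_B,\qquad \mathbb E_{\sum_nA_n}=\sum_n\mathbb E_{A_n},\qquad \mathbb E_{cI}=c\cdot\operatorname{tr},$$

$$\mathbb E_{M^\dagger\odot A\odot M}(\rho)=\mathbb E_A(M\rho M^\dagger).$$

Evaluating at $[\psi]$ shows that these are the operations that [3] defines through forms. We also recover [3, Thm. 3.7].

**Corollary 3.5.** Every increasing sequence of expectations $A_n$ has a least upper bound $A=\bigvee_nA_n$, and $\mathbb E_A=\sup_n\mathbb E_{A_n}$.

*Proof.* The map $\sup_n\mathbb E_{A_n}$ is $\sigma$-linear, so Theorem 3.4 applies. $\square$

In particular, $q_{A_n}\to q_A$ pointwise. By polarization, the associated sesquilinear forms converge on $\mathfrak D(A^{1/2})$. This is the weak convergence established in [3].

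## 4 Quantum Programs with Rewards

### 4.1 Abstract Programs

**Definition 4.1.** A *program* $S$ consists of a linear, trace non-increasing map $D_S:\mathcal T_+\to\mathcal T_+$ and a $\sigma$-linear map $R_S:\mathcal T_+\to[0,\infty]$.

The definition in [3, Def. 4.1] also requires that $D_S$ be completely positive and that $\psi\mapsto R_S([\psi])$ be closed. It calls $R_S$ "linear", and the proof of [3, Thm. 5.6] applies this to infinite decompositions of a state, that is, as $\sigma$-linearity. This reading is necessary for (1), as Section 7.2 shows. Proposition 5.3 covers the weaker reading as well.

### 4.2 The Language qrWhile

The syntax is

$$S::=\mathbf{skip}\mid q:=0\mid \bar q:=U\bar q\mid\mathbf{reward}(c)\mid S_1;S_2\mid\mathbf{measure}\ M[\bar q]:\overline S\mid\mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ S'.$$

Here $U$ is unitary and $c\in[0,\infty]$. A measurement is a countable family with $\sum_mM_m^\dagger M_m=I$, and outcome $m$ selects the branch $S_m$. Loop guards have outcomes $0$ and $1$.

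Put $\mathcal M_m(\rho)=M_m\rho M_m^\dagger$. Let $N_n$ act as $|0\rangle\langle n|$ on the variable $q$, where $n$ ranges over the basis of $q$. The semantics is:

| $S$ | $D_S(\rho)$ | $R_S(\rho)$ |
|---|---|---|
| $\mathbf{skip}$ | $\rho$ | $0$ |
| $q:=0$ | $\sum_nN_n\rho N_n^\dagger$ | $0$ |
| $\bar q:=U\bar q$ | $U\rho U^\dagger$ | $0$ |
| $\mathbf{reward}(c)$ | $\rho$ | $c\operatorname{tr}\rho$ |
| $S_1;S_2$ | $D_{S_2}(D_{S_1}\rho)$ | $R_{S_1}(\rho)+R_{S_2}(D_{S_1}\rho)$ |
| $\mathbf{measure}$ | $\sum_mD_{S_m}(\mathcal M_m\rho)$ | $\sum_mR_{S_m}(\mathcal M_m\rho)$ |

For a loop $L$ with body $S'$, let $\rho_0=\rho$ and $\rho_{k+1}=D_{S'}(\mathcal M_1\rho_k)$. Then

$$D_L(\rho)=\sum_{k\ge0}\mathcal M_0\rho_k,\qquad R_L(\rho)=\sum_{k\ge0}R_{S'}(\mathcal M_1\rho_k). \tag{4}$$

In [3], the loop is the limit of its unrollings $L^n$. There $L^0$ has semantics $(0,0)$, and $L^{n+1}$ measures the guard and continues with $\mathbf{skip}$ or $S';L^n$. By induction, the semantics of $L^n$ consists of the partial sums over $k<n$ in (4). So the two definitions agree.

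**Proposition 4.2.** Every qrWhile program satisfies Definition 4.1.

*Proof.* We use structural induction. The series for $D_S(\rho)$ have total trace at most $\operatorname{tr}\rho$. For initialization and measurement, this follows from $\sum_nN_n^\dagger N_n=\sum_mM_m^\dagger M_m=I$. For loops, it follows by telescoping the inequality $\operatorname{tr}\mathcal M_0\rho_k\le\operatorname{tr}\rho_k-\operatorname{tr}\rho_{k+1}$. Hence $D_S$ is well defined, linear and trace non-increasing. Each $R_S$ is built by the operations of Lemma 2.2(2), so it is $\sigma$-linear. $\square$

## 5 Weakest Pre-Expectations

### 5.1 Correctness and Existence

**Definition 5.1.** The triple $\{A\}\,S\,\{B\}$ is *totally correct* if $\mathbb E_A\le\mathbb E_B\circ D_S+R_S$. The *weakest pre-expectation* $wp[S](B)$ is the supremum of all such $A$, provided it exists.

**Theorem 5.2 (Main theorem).** For every program $S$ and every expectation $B$, the weakest pre-expectation exists, and it is the unique expectation satisfying (1). Its form is the closed form

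$$\psi\mapsto\mathbb E_B(D_S([\psi]))+R_S([\psi]). \tag{5}$$

*Proof.* The map $f=\mathbb E_B\circ D_S+R_S$ is $\sigma$-linear by Lemma 2.2. By Theorem 3.4, $f=\mathbb E_C$ for a unique expectation $C$. By (2), the triple $\{A\}\,S\,\{B\}$ is totally correct exactly when $A\sqsubseteq C$. Hence $C=wp[S](B)$. Its form is (5), which is closed by Lemma 3.2. $\square$

If "linear" in [3] is read as referring to finite sums only, the closedness hypothesis made there gives the following.

**Proposition 5.3.** Let $D_S$ be as in Definition 4.1. Suppose only that $R_S$ is linear and that $\psi\mapsto R_S([\psi])$ is closed. Then $wp[S](B)$ exists for every $B$ and has the closed form (5). Identity (1) holds for all $B$ if and only if $R_S$ is $\sigma$-linear.

*Proof.* Lemma 3.3 gives an expectation $G$ with $\mathbb E_G([\psi])=R_S([\psi])$ for all $\psi$. By Lemma 2.2(3), $\mathbb E_G\le R_S$. Apply Theorem 5.2 to the program $(D_S,\mathbb E_G)$. It yields an expectation $C$ with the closed form (5) and with $\mathbb E_C\le\mathbb E_B\circ D_S+R_S$.

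Thus $\{C\}\,S\,\{B\}$ is totally correct. Any totally correct $\{A\}\,S\,\{B\}$ has $q_A\le q_C$, by evaluation at $[\psi]$. So $C=wp[S](B)$. For the last claim, use Theorem 5.2 in one direction and take $B=0$ in the other. $\square$

### 5.2 Rules for qrWhile

**Proposition 5.4** ([3, Prop. 5.8]). Weakest pre-expectations obey the following rules.

| $S$ | $wp[S](B)$ |
|---|---|
| $\mathbf{skip}$ | $B$ |
| $q:=0$ | $\sum_nN_n^\dagger\odot B\odot N_n$ |
| $\bar q:=U\bar q$ | $U^\dagger\odot B\odot U$ |
| $\mathbf{reward}(c)$ | $B\oplus cI$ |
| $S_1;S_2$ | $wp[S_1](wp[S_2](B))$ |
| $\mathbf{measure}$ | $\sum_mM_m^\dagger\odot wp[S_m](B)\odot M_m$ |
| $\mathbf{while}$ | $\bigvee_n\Phi_B^n(0)$ |

Here $\Phi_B(X)=(M_0^\dagger\odot B\odot M_0)\oplus(M_1^\dagger\odot wp[S'](X)\odot M_1)$.

*Proof.* By Theorem 5.2, it suffices to show that each entry has the value $\mathbb E_B(D_S\rho)+R_S(\rho)$ at $\rho$. For the first four rows, this follows from Section 3.3 and the $\sigma$-linearity of $\mathbb E_B$. By (1), the next two entries have the values

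$$\mathbb E_B(D_{S_2}D_{S_1}\rho)+R_{S_2}(D_{S_1}\rho)+R_{S_1}(\rho)
\quad\text{and}\quad
\sum_m\big(\mathbb E_B(D_{S_m}\mathcal M_m\rho)+R_{S_m}(\mathcal M_m\rho)\big),$$

as required. For a loop $L$, identity (1) for the body gives

$$\mathbb E_{\Phi_B(X)}(\rho)=\mathbb E_B(\mathcal M_0\rho)+R_{S'}(\mathcal M_1\rho)+\mathbb E_X(\rho_1). \tag{6}$$

Hence $\Phi_B^n(0)$ has the value $\sum_{k<n}\big(\mathbb E_B(\mathcal M_0\rho_k)+R_{S'}(\mathcal M_1\rho_k)\big)$. By (4) and $\sigma$-linearity, these values increase to $\mathbb E_B(D_L\rho)+R_L(\rho)$. Corollary 3.5 finishes the proof. $\square$

Park induction follows at once. By (6), $\Phi_B$ is monotone. So $\Phi_B(A)\sqsubseteq A$ implies $\Phi_B^n(0)\sqsubseteq A$ for all $n$, and therefore $wp[L](B)\sqsubseteq A$.

## 6 Expected Runtime

For a reward-free qrWhile program $S$, there are three descriptions of the runtime in [3]. They use an instrumented program $T(S)$, a forward map $ERT[S]$ adapted from [11], and a backward transformer $ert[S]$. We abbreviate $\mathbf{reward}(1)$ by $\mathbf{tick}$.

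| $S$ | $T(S)$ | $ERT[S](\rho)$ | $ert[S](B)$ |
|---|---|---|---|
| $\mathbf{skip}$ | $\mathbf{skip}$ | $0$ | $B$ |
| $q:=0$ or $\bar q:=U\bar q$ | $\mathbf{tick};S$ | $\operatorname{tr}\rho$ | $I\oplus wp[S](B)$ |
| $S_1;S_2$ | $T(S_1);T(S_2)$ | $ERT[S_1](\rho)+ERT[S_2](D_{S_1}\rho)$ | $ert[S_1](ert[S_2](B))$ |
| $\mathbf{measure}$ | $\mathbf{tick};\mathbf{measure}\ M[\bar q]:\overline{T(S)}$ | $\operatorname{tr}\rho+\sum_mERT[S_m](\mathcal M_m\rho)$ | $I\oplus\sum_mM_m^\dagger\odot ert[S_m](B)\odot M_m$ |

For a loop $L$ with body $S'$, the definitions are:

- $T(L)=\mathbf{tick};\ \mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ \{T(S');\mathbf{tick}\}$.
- $ERT[L]=\lim_ne_n$, where $e_n$ is the runtime of the $n$-th unrolling. That is, $e_0=0$ and $e_{n+1}(\rho)=\operatorname{tr}\rho+ERT[S'](\mathcal M_1\rho)+e_n(\rho_1)$.
- $ert[L](B)=\bigvee_nF_n$, where $F_0=0$ and $F_{n+1}=I\oplus(M_0^\dagger\odot B\odot M_0)\oplus(M_1^\dagger\odot ert[S'](F_n)\odot M_1)$.

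**Theorem 6.1** ([3, Thms. 6.4, 7.3 and 7.4]). For every reward-free qrWhile program $S$, we have $ERT[S]=R_{T(S)}$ and $ert[S]=wp[T(S)]$. In particular,

$$\mathbb E_{ert[S](0)}=\mathbb E_{wp[T(S)](0)}=R_{T(S)}=ERT[S].$$

*Proof.* Ticks leave the state unchanged, so $D_{T(S)}=D_S$. We prove the two equalities by structural induction. A leading tick adds $\operatorname{tr}$ to the reward and $I$ to the weakest pre-expectation. Comparing the tables therefore settles every case except the loop.

For a loop $L$, put $r_k=ERT[S'](\mathcal M_1\rho_k)$. The instrumented loop passes through the same states $\rho_k$. By the induction hypothesis, its body earns $r_k+\operatorname{tr}\rho_{k+1}$ on input $\mathcal M_1\rho_k$. So (4) gives

$$R_{T(L)}(\rho)=\operatorname{tr}\rho_0+\sum_k(r_k+\operatorname{tr}\rho_{k+1})=\sum_k(\operatorname{tr}\rho_k+r_k)=ERT[L](\rho).$$

The induction hypothesis and (1) also give

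$$\mathbb E_{F_{n+1}}(\rho)=\operatorname{tr}\rho_0+r_0+\mathbb E_B(\mathcal M_0\rho_0)+\mathbb E_{F_n}(\rho_1).$$

Hence $\mathbb E_{F_n}(\rho)=\sum_{k<n}\big(\operatorname{tr}\rho_k+r_k+\mathbb E_B(\mathcal M_0\rho_k)\big)$. These values increase to $R_{T(L)}(\rho)+\mathbb E_B(D_{T(L)}\rho)$. By Corollary 3.5 and Theorem 5.2, $\bigvee_nF_n$ exists and equals $wp[T(L)](B)$.

The final claim is (1) with $B=0$. $\square$

## 7 Examples

### 7.1 Countdown

Consider the loop from the introduction on $\ell^2(\mathbb Z)$. Its guard is $M_0=|0\rangle\langle0|$, $M_1=I-M_0$, and its body is the unitary $|n\rangle\mapsto|n-1\rangle$. Here $\operatorname{tr}\rho_k$ is the sum of $\langle n|\rho|n\rangle$ over $n\notin\{0,\dots,k-1\}$, and $r_k=\operatorname{tr}\rho_{k+1}$. The runtime is therefore

$$\sum_{n\ge0}(2n+1)\langle n|\rho|n\rangle+\infty\cdot\sum_{n<0}\langle n|\rho|n\rangle .$$

In Section 3.2, this gives $K=\ell^2(\mathbb N)$ and $\|\psi\|_q^2=\sum_{n\ge0}(2n+2)|\psi_n|^2$ for $\psi\in K$. Thus $P^2|n\rangle=(2n+2)^{-1}|n\rangle$, and the runtime observable $A=P^{-2}-I$ satisfies $A|n\rangle=(2n+1)|n\rangle$.

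Unit vectors outside $K$ diverge with positive probability. Those in $K\setminus V_q$ terminate almost surely but have infinite expected runtime.

### 7.2 Finite Linearity Does Not Suffice

Let $\mathcal H$ be infinite-dimensional and let $D_S$ be the identity. Set $R_S(\rho)=0$ if $\rho$ has finite rank, and $R_S(\rho)=\infty$ otherwise. This map is linear, because a sum of two positive operators has finite rank exactly when both do. Its form is zero and hence closed.

An expectation value that vanishes on all pure states vanishes everywhere. So no expectation satisfies (1) for $B=0$. The $\sigma$-linearity in Definition 4.1 therefore cannot be replaced by finite linearity together with closedness.

## 8 Conclusion

Unbounded quantum expectations correspond exactly to the $[0,\infty]$-valued maps on states that respect countable mixtures. Programs preserve this property, so weakest pre-expectations exist. Beyond the definitions, operator theory enters only in Lemmas 3.2 and 3.3. The wp rules and the runtime theorems then reduce to identities between non-negative series.
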